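\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{tikz}

\newcommand{\rank}{\mathit{rank}}
\newcommand{\Findmin}{\textit{find-min}}
\newcommand{\Insert}{\textit{insert}}
\newcommand{\Decrease}{\textit{decrease}}
\newcommand{\Meld}{\textit{meld}}
\newcommand{\Delete}{\textit{delete}}
\newcommand{\Deletemin}{\textit{delete-min}}

\begin{document}

\title{Worst-Case Optimal Priority Queues via Transferable Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle
\pagestyle{plain}

\begin{abstract}
We revisit the problem of maintaining priority queues in linear space so
that, in the worst case, \Findmin{}, \Insert{}, \Decrease{}, and \Meld{}
take constant time while \Delete{} and \Deletemin{} take logarithmic time.
These bounds are attained by the structure of Brodal, by that of Elmasry and
Katajainen, and by strict Fibonacci heaps. We give a simpler construction for
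the random-access machine. It has a single reduction rule, which is applied
to three nodes of equal rank. It needs no numeral system, no loss counts, and
no passive nodes. Ranks are heights in perfect binary trees, so their
logarithmic bound is immediate. A deletion from a queue of size $n$ makes at
most $48\lg n+O(1)$ element comparisons.
\end{abstract}

\section{Introduction}

A priority queue stores elements of an ordered universe under the operations
\Findmin{}, \Insert{}, \Decrease{}, \Meld{}, \Delete{}, and \Deletemin{}. As
usual, \Decrease{} and \Delete{} receive the queue and a handle to an
element, and \Meld{} consumes its two arguments. If elements can only be
compared, the lower bound for sorting prevents \Insert{} and \Deletemin{}
from both being sublogarithmic. We call a priority queue \emph{worst-case
optimal} if each of the first four operations takes $O(1)$ time and each
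deletion takes $O(\lg n)$ time, where $n$ is the current size of the queue
operated on.

Fibonacci heaps \cite{FT87} reach these bounds in the amortized sense.
Run-relaxed heaps \cite{DGST88} reach them in the worst case for all
operations but \Meld{}, and an early structure of Brodal \cite{Bro95} does so
for all but \Decrease{}. The first complete solution is also due to Brodal
\cite{Bro96}. Elmasry and Katajainen \cite{EK11} reorganized it around
extended regular counters; their version keeps two trees per queue and has a
violation reduction with five cases, some of them subdivided. Brodal,
Lagogiannis, and Tarjan \cite{BLT12,BLT25} then introduced strict Fibonacci
heaps, which need no counters and run on a pointer machine. These are the
simplest solution known to us. They distinguish active from passive nodes,
record how many children a node has lost, and balance four transformations
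against one another to bound the degrees, the number of active roots, and
the total loss. Majerech \cite{Maj19,Maj20} gave variants that become
considerably simpler when \Meld{} is dropped. Other simple heaps, such as
those of \cite{BIRW26,Cha13,HKTZ17}, have amortized bounds.

A \emph{guard} of a node is another node that is known to be smaller. If
every node but a few has a guard, and no node guards many others, then the
minimum is easy to find again after a deletion. A \emph{violation reduction}
is a constant-time transformation that lowers the number of unguarded nodes.
The usual way to limit how many nodes one node can guard is to make the guard
relation follow the edges of a balanced tree. One tree then records both
order and balance, and repairing either tends to damage the other.

We separate the two. A \emph{cell} is a permit to guard two nodes. Cells are
arranged in perfect binary trees, but the trees serve only to ration them:
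the owner of a cell need not occur anywhere in the subtree of that cell, and
the cells of one owner need not form a path. A cell can therefore be taken
from one node and given to another, with nothing put in its place. Such a
transfer provides two nodes with a guard and deprives at most one node of its
guard. This is our only violation reduction.

The paper contributes the following.
\begin{enumerate}
\item We prove the main theorem of \cite{EK11}, the existence of a
  worst-case optimal priority queue with linear space on a random-access
  machine, by a simpler construction (\S\ref{sec:structure}--\S\ref{sec:analysis}).
  The only tool is a resizable array, which the appendix supplies.
  Table~\ref{tab:compare} gives a comparison.
\item We obtain a bound of $48\lg n+O(1)$ element comparisons per deletion,
  against roughly $70\lg n$ in \cite{EK11}.
\end{enumerate}
We do not treat pointer machines, for which strict Fibonacci heaps already
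improve on the second theorem of \cite{EK11}.

\begin{table}[tb]
\caption{The ingredients of three worst-case optimal priority queues. The
entries for strict Fibonacci heaps follow the presentation in \cite{BLT12}.}
\label{tab:compare}
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Data structure} & \textbf{Machine} & \textbf{Restructuring} &
\textbf{Maximum rank}\\
\hline
Regular counters \cite{EK11} & RAM & five cases, counter fixes & $1.44\lg n$\\
\hline
Strict Fibonacci \cite{BLT12} & pointer & four transformations &
$\lg n+O(\sqrt{\lg n})$\\
\hline
This paper & RAM & one reduction & $\lg n$\\
\hline
\end{tabular}
\end{table}

Several of our ingredients are borrowed. Exchanging subtrees of equal rank so
that two violations become siblings goes back to \cite{DGST88}. Lists of
violations guarded by a smaller node, and an array that grows a little at a
time, come from \cite{Bro96,EK11}. Hiding a queue behind its minimum in a
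\Meld{} is the idea of bootstrapping \cite{BO96}. From \cite{BLT12} we take
the use of the pigeonhole principle in place of counters, and the round-robin
list that keeps bounds valid while a queue shrinks. Pacing the reductions by
a weighted count of violations is as in \cite{Maj19,Maj20}. Our forest
resembles the tournament trees of quake heaps \cite{Cha13}. What we believe
to be new is the free ownership of cells and the reduction that it permits.

\section{Description of the Data Structure}
\label{sec:structure}

Each element is stored in a \emph{node}, which never moves and serves as its
handle. Nodes are ordered by their elements, with ties broken by address, so
the order is strict. Comparing two nodes costs one element comparison: test
with $\leq$ or with $<$, as the addresses dictate. A nonempty queue with $n$
nodes keeps a pointer to its smallest node $m$ and has the following four
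parts.

\begin{description}
\item[(a) The skeleton] is a forest of perfect binary trees with $n$ leaves
  in total. Its vertices are called \emph{cells}, and leaves have height
  $0$. A cell is either unowned or has one node as its \emph{owner}. The
  \emph{ownership rule} is that each node owns exactly one leaf, and at most
  one cell of each height. The highest cell owned by a node $x$ is the
  \emph{seat} of $x$, and its height is $\rank(x)$.

\item[(b) The lists.] The queue has a list $P$ of \emph{pending} nodes and a
  list $F$ of \emph{filed} nodes. In addition, every node holds one
  \emph{bag}, which is a possibly empty list of nodes. A node belongs to at
  most one of all these lists, and is accordingly in one of three states.
  \begin{itemize}
  \item A node in $P$ or $F$ is \emph{exposed}. It has no guard.
  \item A node in a bag is \emph{bagged}. Its guard is the holder of the bag.
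  \item A node in no list is \emph{settled}. Its guard is the owner of the
    parent of its seat.
  \end{itemize}

\item[(c) The table] is a resizable array $A[0\,..\,\ell-1]$, in which $A[r]$
  records the filed nodes of rank $r$. Each entry has room for three
  pointers.

\item[(d) The roster] is a list of the $n$ bags, whose positions are
  numbered $1,\ldots,n$.
\end{description}

The skeleton and the table deal with \Decrease{}. The bags are there for
\Meld{}: they let a node keep the unfinished business of a queue whose
minimum it once was. The roster ensures that a bag is emptied before the
queue has become too small for it.

\begin{lemma}
\label{lem:rank}
There are fewer than $2n$ cells, and each has height at most $\lg n$. Hence
a node has rank at most $\lg n$ and owns at most $\lg n$ cells besides its
leaf.
\end{lemma}

\begin{proof}
A perfect binary tree of height $h$ has $2^h$ leaves and $2^{h+1}-1$ cells,
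and the skeleton has $n$ leaves. The rest is the ownership rule. \qed
\end{proof}

A cell stores its height and pointers to its parent, children, and owner. A
node stores a pointer to its bag and the list of its cells in order of
height, which gives its leaf, seat, and rank in constant time. All lists are
circular and doubly linked, with a header. Two lists can thus be concatenated
in constant time, and a member can be unlinked in constant time without
knowing which list it is in. We keep no list of the trees of the skeleton.
The number $n$, the lengths of the lists, and the positions in the roster
occur only in the analysis.

\section{Priority-Queue Operations}
\label{sec:operations}

Put $\Phi=3|P|+2|F|-\ell$. Between operations, every nonempty queue satisfies
the following invariants.
\begin{enumerate}
\item The skeleton is as described in (a), and the ownership rule holds.
\item Every node that is not exposed has a guard, and the guard is smaller
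  than the node. The bag of $m$ is empty.
\item Every filed node has rank less than $\ell$. The entry $A[r]$ records
  exactly the filed nodes of rank $r$, and there are at most two of them.
  Also, $\ell\leq\lg(2n)$.
\item $\Phi\leq 3\lg(2n)$.
\item The bag in position $i$ of the roster contains at most $2\lg(4n-2i)$
  nodes.
\end{enumerate}

\begin{lemma}
\label{lem:few}
Under these invariants, $m$ is exposed, at most $2\lg(2n)$ nodes are exposed,
and every bag contains at most $2\lg(4n)$ nodes.
\end{lemma}

\begin{proof}
No node is smaller than $m$, so $m$ is exposed by Invariant~2. Invariants~3
and~4 give $2(|P|+|F|)\leq\Phi+\ell\leq4\lg(2n)$. The last claim follows from
Invariant~5. \qed
\end{proof}

The operations use two subroutines. To \emph{expose} a node $x$, erase it
from $A[\rank(x)]$ if that entry exists and records it, unlink it from the
list it is in, if any, and append it to $P$. This takes constant time,
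preserves Invariants 1, 2, 3, and~5, and raises $\Phi$ by at most $3$. The
other subroutine, a \emph{tidying step}, lowers $\Phi$ and is described at
the end of this section.

\begin{description}
\item[$\Findmin(Q)$:] Return $m$.

\item[$\Insert(Q,x)$:] Form a queue with $\ell=0$ whose only node $x$ is
  pending, owns a new leaf, and holds an empty bag. Meld it with $Q$.

\item[$\Meld(Q,Q')$:] If one queue is empty, return the other. Otherwise name
  the queues so that their minima satisfy $m<m'$. Move the lists of pending
  and filed nodes of $Q'$ into the bag of $m'$, release the table of $Q'$,
  and append the roster of $Q'$ to that of $Q$. The new skeleton is the
  union of the two, which requires no work. Expose $m'$ in $Q$, thereby
  taking it out of its own bag. Make three tidying steps and return $Q$.

\item[$\Decrease(Q,x,e)$:] Replace the element of $x$ by $e$, which must not
  be larger, and expose $x$. If now $x<m$, let $x$ and $m$ trade bags, and
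  set $m\leftarrow x$; the two bags keep their positions in the roster. Make
  three tidying steps.

\item[$\Deletemin(Q)$:] Perform $\Delete(Q,m)$.

\item[$\Delete(Q,x)$:] If $x$ is the only node, return to the empty queue.
  Otherwise:
  \begin{itemize}
  \item[D1.] Expose all filed nodes and replace the table by one with
    $\ell=0$.
  \item[D2.] Let $C$ be the set of cells of positive height that are owned
    by $x$ or are ancestors of the leaf of $x$. Expose every node that owns
    a cell in $C$ or a child of such a cell. Then make all cells in $C$
    unowned, and destroy the leaf of $x$ and its ancestors.
  \item[D3.] Expose all nodes in the bag of $x$, and remove this bag from the
    roster. Unlink $x$ from the list it is in, if any. It has now left the
    queue.
  \item[D4.] Do the following twice: expose all nodes in the first bag of the
    roster, and move this bag to the end.
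  \item[D5.] Let $m$ be the smallest node in $P$, and expose all nodes in its
    bag.
  \item[D6.] Make tidying steps until $P$ is empty.
  \end{itemize}
\end{description}

\subsection*{Violation Reductions}

To \emph{exchange} two cells of the same height is to let each, together with
its subtree, take the place of the other, be it as a child or as a root. This
takes constant time, keeps all trees perfect, and changes no ownership.

A \emph{reduction} is applied to three filed nodes of the same rank $r$; see
Fig.~\ref{fig:reduction}.
\begin{description}
\item[R1. Make two of the three seats siblings.] Choose two of them that are
  both roots or both non-roots. If they are roots, make them the children of
  a new unowned cell $w$. If they are siblings, let $w$ be their parent.
  Otherwise call them $a$ and $b$, and their parents $v$ and $w$,
  respectively. Choose these names so that either $w$ is unowned, or $v$ has
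  a smaller owner than $w$. Exchange $a$ with the sibling of $b$.

\item[R2. Leave the smallest node out.] Call the three nodes $x,y,z$, where
  $x$ is the smallest. If the seat of $x$ is a child of $w$, exchange it with
  the one of the three seats that is not.

\item[R3. Transfer $w$.] If $w$ has an owner $p$, expose $p$ and then take
  $w$ from it. Remove $x,y,z$ from $F$ and from $A[r]$. Give $w$ to $x$, and
  append $x$ to $P$.
\end{description}

\begin{figure}[tb]
\centering
\begin{tikzpicture}[c/.style={draw,minimum size=5mm,inner sep=0pt},
  level distance=9mm,sibling distance=8mm]
\node[c,label=above:$v$] at (0,0) {$q$}
  child {node[c] {$t$}} child {node[c] {$y$}};
\node[c,label=above:$w$] at (1.8,0) {$p$}
  child {node[c] {$s$}} child {node[c] {$z$}};
\node[c] at (3.2,-0.9) {$x$};
\node at (4.3,-0.45) {$\Longrightarrow$};
\node[c,label=above:$v$] at (5.8,0) {$q$}
  child {node[c] {$t$}} child {node[c] {$s$}};
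\node[c,label=above:$w$] at (7.6,0) {$x$}
  child {node[c] {$y$}} child {node[c] {$z$}};
\node[c] at (9,-0.9) {$x$};
\end{tikzpicture}
\caption{A reduction with $q<p$ and $x<y,z$. Boxes are cells of heights $r$
and $r+1$, labelled with their owners. The nodes $y$ and $z$ become settled,
and $p$ becomes exposed. If $p$ guarded $s$ through $w$, the smaller node $q$
takes over.}
\label{fig:reduction}
\end{figure}

\begin{lemma}
\label{lem:reduction}
Suppose that Invariants 1, 2, 3, and~5 hold, except that $A[r]$ records three
nodes. A reduction applied to these nodes makes all four invariants hold. It
takes constant time and at most three element comparisons, does not increase
$\Phi$, and decreases the number of exposed nodes.
\end{lemma}

\begin{proof}
The naming in R1 is possible because two cells of equal height cannot have
the same owner. There is at most one comparison in R1, and there are two
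in~R2. After R2, the children of $w$ are the seats of $y$ and $z$.

The cell $w$ has height $r+1$. Thus $p$, if it exists, is none of $x,y,z$,
and $x$ owned no cell of that height. No leaf changes hands, so Invariant~1
is preserved. Only $x$ and $p$ can change rank, and both leave the table
first; since $A[r]$ becomes empty, Invariant~3 holds. No node enters a bag,
so Invariant~5 is preserved and the bag of $m$ stays empty.

It remains to check the guards. A node that is still bagged keeps its guard.
The nodes $y$ and $z$ are now settled, and their guard $x$ is smaller. Let
$u$ be any other node that is settled after the reduction. It was settled
before and is neither $x$ nor $p$, so its seat $c$ is unchanged and is not
one of the three seats. The final parent of $c$ is therefore not $w$, which
is the only cell that changes owner. So $u$ keeps its guard unless $c$ has
changed parent. Apart from the three seats, the only cell that can change
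parent is the sibling of $b$, which passes from $w$ to $v$ in R1. If this is
$c$, then $w$ was owned by the guard of $u$. By the choice of names, $v$ is
owned by a still smaller node, and this is the new guard of $u$.

Finally, three nodes leave $F$ and at most two enter $P$, so $\Phi$ changes
by at most $-6+6=0$. Two nodes cease to be exposed, and at most one becomes
exposed. \qed
\end{proof}

A \emph{tidying step} does nothing if $P$ is empty. Otherwise, let $x$ be the
first node in $P$. If $\rank(x)\geq\ell$, the step appends an empty entry to
$A$. If $\rank(x)<\ell$, it moves $x$ to $F$ and records it in $A[\rank(x)]$;
should this entry now record three nodes, it applies a reduction to them.

\begin{lemma}
\label{lem:step}
Suppose that Invariants 1, 2, 3, and~5 hold. A tidying step preserves them
and takes constant time. If $P$ is nonempty, the step decreases $\Phi$ by at
least $1$. If $P$ is empty, Invariant~4 holds.
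\end{lemma}

\begin{proof}
The table grows only when $\ell\leq\rank(x)\leq\lg n$, so $\ell\leq\lg(2n)$
remains true. Growing the table decreases $\Phi$ by $1$, and so does moving a
node from $P$ to $F$. Lemma~\ref{lem:reduction} covers the reduction. If $P$
is empty, then $|F|\leq2\ell$ gives $\Phi\leq3\ell\leq3\lg(2n)$. \qed
\end{proof}

\section{Analysis of the Operations}
\label{sec:analysis}

\begin{lemma}
\label{lem:fast}
The operations \Insert{}, \Meld{}, and \Decrease{} preserve the invariants
and take constant time.
\end{lemma}

\begin{proof}
The time bound is clear from the descriptions. The one-node queue formed by
\Insert{} has $\Phi=3$ and satisfies all invariants, so only \Meld{} and
\Decrease{} need attention. Each exposes one node in $Q$, raising $\Phi$ by
at most $3$, and then makes three tidying steps. By Lemma~\ref{lem:step},
these steps either cancel the increase or empty $P$, and Invariant~4 holds in
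both cases. It thus suffices to verify the other invariants just before the
steps. Invariants~1 and~3 are immediate.

Consider a \Meld{} of queues of sizes $k=|Q|$ and $k'=|Q'|$, and let
$n=k+k'$. The nodes that were exposed in $Q'$, other than $m'$, are now
guarded by the smaller node $m'$. All other guards are unchanged, and the bag
of $m$ is still empty. This gives Invariant~2. The bag of $m'$ was empty, so
by Lemma~\ref{lem:few} it now contains at most $2\lg(2k')$ nodes. This is
allowed in any position $i\leq n$, since $4n-2i\geq2n$. For every other bag,
either the position is unchanged and the queue has grown, or the position and
the size of the queue have both grown by $k$. Its bound has not decreased,
which gives Invariant~5.

In a \Decrease{}, the nodes guarded by $x$ remain larger than $x$, and $x$
itself is exposed. If the bags are traded, $x$ receives an empty bag. The bag
received by the former minimum contains neither that node nor $x$, as both
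are exposed, so all its members are larger than its new holder. This gives
Invariant~2. No bag grows or moves in the roster, which gives Invariant~5.
\qed
\end{proof}

\begin{lemma}
\label{lem:delete}
On a queue of size $n\geq2$, \Delete{} preserves the invariants, takes
$O(\lg n)$ time, and makes at most $48\lg n+56$ element comparisons.
\end{lemma}

\begin{proof}
We first show that Invariants 1, 2, 3, and~5 hold after D5, for the size
$n-1$. Lemma~\ref{lem:step} then gives all five when D6 ends.

Removing a root-to-leaf path from a perfect binary tree leaves a forest of
perfect binary trees. The node $x$ loses all its cells, and every other node
keeps its leaf. Hence Invariant~1 holds. Invariant~3 holds because $F$ is
empty and $\ell=0$.

Let $u\neq x$ be settled after D3. As $u$ was not exposed in D2, neither its
old seat nor the parent of that seat is in $C$. Both cells therefore survive
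with their owners, and the owner of the parent is not $x$. So $u$ keeps its
seat and its guard. A node that is bagged after D3 was not in the bag of $x$,
so it too keeps its guard. It follows that the smallest remaining node is
exposed. Since $F$ is empty, D5 finds this node and empties its bag. Hence
Invariant~2 holds.

A bag that is nonempty after D4 has advanced at least two positions in the
roster. Its bound has not decreased, because $4(n-1)-2(i-2)=4n-2i$. No bag
has gained a node, so Invariant~5 holds.

Next we bound the number $K$ of pending nodes after D5, using
Lemmas~\ref{lem:rank} and~\ref{lem:few}. At most $2\lg(2n)$ nodes were
exposed at the outset. Apart from $x$, the nodes exposed in D2 are owners of
the at most $\lg n$ ancestors of the leaf of $x$, of the at most $\lg n$
children of these ancestors that lie off the path, and of the at most
$2\lg n$ children of cells of $x$. At most four bags are emptied in D3--D5.
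One of them is the bag of the old minimum, since that node is either $x$ or
the new minimum, and this bag was already empty. Therefore
\[
  K\;\leq\;2\lg(2n)+4\lg n+3\cdot2\lg(4n)\;=\;12\lg n+14 .
\]

The set $C$ is found by following the list of cells of $x$ and the parent
pointers from its leaf, so D1--D5 take $O(\lg n)$ time. At the start of D6 we
have $\Phi=3K$, and throughout D6 we have $\Phi\geq-\ell\geq-\lg(2n)$. By
Lemma~\ref{lem:step}, D6 ends after at most $3K+\lg(2n)=O(\lg n)$ steps.

Elements are compared only in D5, fewer than $K$ times, and in the
reductions. Each reduction decreases the number of exposed nodes, and nothing
else in D6 changes that number. There are thus at most $K$ reductions, and at
most $K+3K\leq48\lg n+56$ comparisons in all. \qed
\end{proof}

\section{Summarizing the Results}

A queue of size $n$ consists of $n$ nodes, $n$ bag headers, and fewer than
$2n$ cells, each of constant size, together with a table of at most $\lg(2n)$
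entries. Different queues share nothing, and an empty queue is created in
constant time. With Lemmas~\ref{lem:fast} and~\ref{lem:delete}, this
establishes the following.

\begin{theorem}
On a random-access machine, a collection of priority queues can be maintained
so that a queue with $n$ elements occupies $O(n)$ space, each \Findmin{},
\Insert{}, \Decrease{}, and \Meld{} takes $O(1)$ worst-case time, and each
\Delete{} and \Deletemin{} on a queue with $n$ elements takes $O(\lg n)$
worst-case time. A deletion makes at most $48\lg n+O(1)$ element comparisons.
\end{theorem}

\section{Conclusions}

Once the trees are used only to ration cells, one reduction suffices for
worst-case optimality. We close by comparing the construction with its two
closest predecessors. It has the following advantages.
\begin{itemize}
\item In \cite{EK11}, a reduction may leave a hole that has to be filled with
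  a subtree of a prescribed rank. The counters, and the gradual dismantling
  of a second tree, keep such subtrees available. Our reduction leaves no
  hole, so neither device is needed.
\item In \cite{BLT12}, trees lose children, and the rank bound has to be
  derived from a bound on the total loss. Our trees are always perfect.
\item In \cite{BLT12}, a \Meld{} makes the nodes of the smaller heap passive,
  and further transformations and degree invariants govern their return. Our
  \Meld{} leaves both skeletons in use, and the reduction works however many
  nodes are hidden in bags.
\end{itemize}
It also has two disadvantages.
\begin{itemize}
\item The cells and bags take more words per element than the nodes of
  \cite{EK11}.
\item The table is indexed by rank, so the construction, unlike strict
  Fibonacci heaps, does not run on a pointer machine.
\end{itemize}
It would be interesting to know whether the table can be dispensed with while
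keeping a single reduction rule.

\appendix
\section{Resizable Arrays}

We follow the usual convention, also adopted in \cite{EK11}, that an
uninitialized block of memory can be obtained or released in constant time,
and that the space of a structure is the total size of the blocks it holds.
Our blocks have a constant number of fixed sizes, apart from those of the
tables, whose capacities are powers of two. One free list per size therefore
suffices to manage them.

The table must support access, growth by one entry, and release, each in
constant worst-case time. It never has to shrink, because every deletion
starts a new table. The standard method of doubling with incremental copying
does this, as follows.

Start with a block of capacity $1$. When a full block of capacity $c$ is to
grow, obtain a block of capacity $2c$. This growth and the next $c-1$ each
initialize one new entry in the new block and copy one old entry into it,
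from left to right. While $j$ entries have been copied, entry $i$ is in the
old block if $j\leq i<c$, and in the new block otherwise. The copying ends
just as the new block becomes full, and the old block is then released.

Nothing outside the table points into it, so moving an entry does no harm. At
any time the table occupies at most two blocks, of total capacity
$O(\ell+1)$. It therefore uses $O(\lg(2n))$ space and can be released in
constant time.

\end{document}
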